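\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{ques}[proposition]{Question}

\begin{document}
\title[A growth gap in derived length three]{A growth gap for solvable groups of derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated solvable group of derived length at most
three is either polycyclic or has algebraic entropy at least $(\log 2)/88$. If
it is polycyclic and its derived subgroup is not virtually nilpotent, we bound
its entropy from below in terms of a Mahler measure. We also show that the gap
cannot be obtained from short free semigroups.
\end{abstract}
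\maketitle

\section{Introduction}

The aim of this note is to bound the exponential growth rate of solvable groups
from below, independently of both the group and the generating set, beyond the
metabelian case.

Throughout, $\Gamma$ is a finitely generated group, $\Gamma',\Gamma'',\Gamma'''$
are the first terms of its derived series, and $\Sigma$ is a finite symmetric
generating set containing the identity. We keep the notation of Breuillard
\cite{B}.

\begin{definition}
The \textbf{algebraic entropy} of $\Gamma$ is
$S_\Gamma=\inf_\Sigma S_\Gamma(\Sigma)$, where
$S_\Gamma(\Sigma)=\lim\frac1n\log\#\Sigma^n$. The \textbf{diameter of positive
independence} $d^+_\Gamma$ is the least $n\leq\infty$ such that, for every
$\Sigma$, some two elements of $\Sigma^n$ freely generate a free semigroup.
\end{definition}

Thus $S_\Gamma\geq(\log2)/d_\Gamma^+$, and the entropy of a quotient of $\Gamma$
is at most $S_\Gamma$.

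By Milnor \cite{Mil} and Wolf \cite{W}, a solvable group that is not virtually
nilpotent grows exponentially, and by Osin \cite{Os} it even satisfies
$S_\Gamma>0$. No lower bound holds for all such groups at once. Starting from a
construction of Grigorchuk and de la Harpe, Bartholdi and Cornulier \cite{BdC}
produced solvable groups, polycyclic or not, with arbitrarily small positive
entropy. The derived length of these examples is unbounded. This leaves the
following question, which Osin \cite{Os2} and Breuillard \cite[Question 1.8]{B}
asked for $r=2$, and Breuillard and Varj\'u \cite[Problem 1]{BV} for all $r$.

\begin{ques}\label{ques}
Given $r$, is $S_\Gamma$ bounded away from $0$ as $\Gamma$ ranges over the
solvable groups of derived length at most $r$ that are not virtually nilpotent?
\end{ques}

The case $r=2$ is understood. Non polycyclic metabelian groups satisfy
$d_\Gamma^+\leq3$ \cite[Proposition 7.1]{B}. For polycyclic ones, a positive
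answer implies Lehmer's conjecture \cite[Section 7]{B}, and the converse was
proved in \cite{BV}. Accordingly, \cite[Problem 2]{BV} asks for a lower bound in
terms of a Mahler measure for every $r$.

The obstacle for $r\geq3$ is pointed out there. The theorem of Groves used in
\cite{B} provides an action on an affine line only after passing to a subgroup
of finite index. This index is not bounded in terms of $r$, and it enters the
resulting estimate. As far as we know, no uniform bound was available for $r=3$,
with or without Lehmer's conjecture, even for non polycyclic groups. Our first
result is unconditional.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated solvable group of derived length at most
$3$. If $\Gamma$ is not polycyclic, then
\[
S_\Gamma\geq\frac{\log2}{88}.
\]
The same holds for every finitely generated group $\Gamma$ such that
$\Gamma/\Gamma'''$ is not polycyclic, and in particular for every non polycyclic
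$\Gamma$ with $\Gamma''$ nilpotent.
\end{theorem}

By submultiplicativity, $\#\Sigma^n\geq e^{nS_\Gamma(\Sigma)}$ for every $n$. So
a single ball with fewer than $2^{n/88}$ elements, in any finitely generated
group, forces $\Gamma/\Gamma'''$ to be polycyclic.

We write $M(\lambda)$ for the Mahler measure of the minimal polynomial of an
algebraic number $\lambda$.

\begin{theorem}\label{poly}
There is an absolute constant $c>0$ with the following property. Let $\Gamma$ be
a polycyclic group of Hirsch length $d$ such that $\Gamma''$ is nilpotent and
$\Gamma'$ is not virtually nilpotent. For every $\Sigma$ there is an algebraic
unit $\lambda$ of degree at most $d$, not a root of unity, with
\[
S_\Gamma(\Sigma)\geq c\,\min\{1,\log M(\lambda)\}.
\]
Moreover $S_\Gamma\geq c\,(\log\log d/\log d)^3$.
\end{theorem}

\begin{corollary}\label{cor}
Lehmer's conjecture holds if and only if $S_\Gamma$ is bounded away from $0$ over
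all finitely generated groups $\Gamma$ such that $\Gamma''$ is nilpotent and
$\Gamma'$ is not virtually nilpotent.
\end{corollary}

These results do not settle the problems of \cite{BV} in full. For $r=3$ one
class is left: the polycyclic groups whose derived subgroup is virtually
nilpotent without being nilpotent. (When $\Gamma'$ is nilpotent, Hall's
nilpotency criterion reduces the question to the metabelian case.) For $r\geq4$
we obtain only what follows from the quotient $\Gamma/\Gamma'''$.

The known proof of the gap for non polycyclic metabelian groups goes through a
bound on $d^+_\Gamma$. This route is closed in derived length three.

\begin{theorem}\label{ct}
For every $R\geq1$ there is a $2$-generated, non polycyclic solvable group $G_R$
of derived length at most $3$ with $d^+_{G_R}>R$.
\end{theorem}

Our method therefore has to work when the first elements able to play ping-pong
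have some large length $\ell$. One such game yields one binary choice for every
$\ell$ letters or so, which is too little. We show that, precisely because no
shorter game exists, about $\ell$ games can be played simultaneously by words of
length $O(\ell)$. The games interfere with one another, but only in a triangular
fashion, and an entropy inequality shows that this costs at most a factor $2$.
No passage to a subgroup of finite index is needed.

\bigskip

\textbf{Outline of the paper: }Section 2 contains the entropy inequality. In
Section 3 we prove the main estimate, which applies to any group whose derived
subgroup acts suitably on an affine line. Section 4 recalls how metabelian groups
act on lines, and Section 5 deduces Theorems \ref{main} and \ref{poly}. In
Section 6 we prove Theorem \ref{ct} and Corollary \ref{cor}.

\section{Random sums on the affine line}

Let $K$ be a field. An \emph{algebraic unit} of $K$ is an element
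$\lambda\in K^\times$ such that $\lambda$ and $\lambda^{-1}$ are integral over
the image of $\mathbb Z$. The algebraic units form a group. We write $H$ for
Shannon entropy. Let $e_0,e_1,\dots$ be independent and uniform in $\{0,1\}$, and
for $\lambda\in K^\times$ put
\[
H_n(\lambda)=H\Big(\sum_{t<n}e_t\lambda^t\Big),\qquad
h(\lambda)=\lim_{n\to\infty}\frac{H_n(\lambda)}{n}.
\]
The limit exists by subadditivity. If two of the $2^n$ sums coincide, then
$\lambda$ is a root of a non zero polynomial with coefficients in $\{0,\pm1\}$.
Hence
\begin{equation}\label{free}
h(\lambda)=\log2\qquad\text{if $\lambda$ is not an algebraic unit.}
\end{equation}
For units we rely on the main theorem of Breuillard and Varj\'u.

\begin{theorem}[\cite{BV}]\label{BVthm}
There is an absolute constant $c_0>0$ such that
$h(\lambda)\geq c_0\min\{1,\log M(\lambda)\}$ for every non zero
$\lambda\in\overline{\mathbb Q}$.
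\end{theorem}

We need to allow the digits to be multiplied by random coefficients. For a finite
sequence $a=(a_t)$ in $K$, let $F(a)=H(\sum_ta_te_t)$. This does not depend on
the order of the terms.

\begin{lemma}\label{coeff}
Let $\eta_0,\dots,\eta_{n-1}$ be independent random variables with the same
finitely supported law on $K^\times$. Then for every $\lambda\in K^\times$,
\[
\mathbb E\,F\big((\lambda^t\eta_t)_{t<n}\big)\geq\tfrac12H_n(\lambda).
\]
\end{lemma}

The proof is the argument used to bound the ``correlation gap'' of a submodular
function in combinatorial optimization; see \cite{ADSY}.

\begin{proof}
For independent finitely valued random variables $X,Y,Z$ in an abelian group,
\begin{equation}\label{KV}
0\leq H(X+Y+Z)-H(Y+Z)\leq H(X+Y)-H(Y).
\end{equation}
This is the inequality of Kaimanovich--Vershik \cite{KV} and Madiman \cite{Mad}.
Indeed, the two differences are the mutual informations of $X$ with $X+Y+Z$ and
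with $X+Y$.

Let $\eta$ be one more independent variable with the same law, and put
$a_t=\lambda^t\eta_t$ and $b_t=\lambda^t\eta$. Since $\eta\neq0$, we have
$F(b)=H_n(\lambda)$. Write $(a,b)$ for the concatenation of the two sequences.
By (\ref{KV}),
\begin{align*}
H_n(\lambda)\leq F(a,b)
&=F(a)+\sum_{t<n}\big(F(a,b_{\leq t})-F(a,b_{<t})\big)\\
&\leq F(a)+\sum_{t<n}\big(F(a_{<t},b_t)-F(a_{<t})\big).
\end{align*}
For each $t$, the sequences $(a_{<t},b_t)$ and $a_{\leq t}$ have the same law. So
the expectation of the last sum telescopes to $\mathbb E\,F(a)$, and
$H_n(\lambda)\leq2\,\mathbb E\,F(a)$.
\end{proof}

\section{Groups whose derived subgroup acts on the affine line}

The following is our main estimate. It assumes neither that $\Gamma$ is solvable
nor that the action extends to $\Gamma$.

\begin{theorem}\label{core}
Let $\Gamma$ be a finitely generated group. Suppose that $\Gamma'$ acts on a
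field $K$ by affine maps $z\mapsto\chi(g)z+b(g)$, with no global fixed point. Let
$U$ be a subgroup of $K^\times$ that does not contain $\chi(\Gamma')$. Then for
every $\Sigma$ there is $\lambda\in\chi(\Gamma')\setminus U$ such that
\[
S_\Gamma(\Sigma)\geq\frac{h(\lambda)}{88}.
\]
\end{theorem}

The proof occupies the rest of this section. We write $N=\Gamma'$ and fix
$\Sigma$.

\subsection{The induced action}

Let $\Omega$ be the quotient of $\Gamma\times K$ by the relation
$(\gamma g,z)\sim(\gamma,g\cdot z)$, $g\in N$, with $\Gamma$ acting on the left.
It is a disjoint union of affine lines indexed by $\Gamma/N$, and $\Gamma$
permutes these lines by affine isomorphisms. Since $N$ is normal, it preserves
each line. It fixes no point of $\Omega$.

For $P\in\Omega$ and $g\in N$, let $\chi_P(g)$ be the ratio of the affine map
induced by $g$ on the line containing $P$. Then $\chi_P:N\to\chi(N)$ is a
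homomorphism, and
\[
\chi_{\gamma P}(\gamma g\gamma^{-1})=\chi_P(g)\qquad(\gamma\in\Gamma).
\]

Let $L\subset\Sigma^4$ be the set of commutators $[s,t]=s^{-1}t^{-1}st$ with
$s,t\in\Sigma$. The conjugates of the elements of $L$ generate $N$, so
$\chi$ takes a value outside $U$ on one of them. Hence some $y\in L$ has ratio
outside $U$ on some line of $\Omega$. This ratio is not $1$, so $y$ fixes a point
$P$ of that line:
\[
yP=P,\qquad\chi_P(y)\notin U.
\]

Some point of the orbit $\Gamma P$ is moved by an element of $L$, for otherwise
$N$ would fix $P$. Let $\ell\geq0$ be minimal such that there are
$s_1,\dots,s_\ell\in\Sigma$ and $x\in L$ for which $x$ moves the point
\[
Q=s_\ell\cdots s_1P.
\]
Minimality has two consequences.

\smallskip
\textbf{Claim 1:} If $k<\ell$ and $\gamma\in\Sigma^k$, then every element of $L$
fixes $\gamma P$.

\textbf{Claim 2:} The point $Q$ does not depend on the order of the factors
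$s_1,\dots,s_\ell$.
\smallskip

The first claim restates the choice of $\ell$. For the second, it suffices to
exchange two adjacent factors in a word $wstw'$ of length $\ell$. As $w'$ has
length at most $\ell-2$, Claim 1 gives
\[
wstw'P=wts[s,t]w'P=wtsw'P.
\]

\subsection{Simultaneous games}

The next lemma turns the single pair $y,x$ into $\ell$ pairs which can all be
used within one word of length $O(\ell)$.

\begin{lemma}\label{parallel}
Let $m=\max\{\ell,1\}$. There are points $P_0,\dots,P_{m-1}\in\Omega$ and
elements $g,x_0,\dots,x_{m-1}\in N$ with the following properties.

$(i)$ The element $g$ lies in $\Sigma^{6m}$ and fixes every $P_i$, and
$\chi_{P_i}(g)\notin U$ for at least $m/2$ values of $i$.

$(ii)$ The element $x_j$ moves $P_j$, and it fixes $P_i$ for all $i>j$.

$(iii)$ For every $e\in\{0,1\}^m$, the product
$q(e)=x_{m-1}^{e_{m-1}}\cdots x_1^{e_1}x_0^{e_0}$ lies in $\Sigma^{8m}$.
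\end{lemma}

\begin{proof}
If $\ell=0$, take $P_0=P$, $g=y$ and $x_0=x$. Assume now that $m=\ell\geq1$.
Extend the sequence $(s_j)$ periodically by $s_{j+m}=s_j$, and let $u_0=1$ and
$u_j=s_1^{-1}\cdots s_j^{-1}$. For $k\geq j$ we have
\[
u_k^{-1}u_j=s_k\cdots s_{j+1}.
\]
Hence $u_k^{-1}u_j\in\Sigma^{|k-j|}$ for all $j,k\geq0$. For $0\leq j<m$ put
\[
P_j=u_jP,\qquad y_j=u_j\,y\,u_j^{-1},\qquad x_j=u_{j+m}\,x\,u_{j+m}^{-1}.
\]

We begin with $(ii)$. The element $x_j$ fixes $P_i$ if and only if $x$ fixes
$u_{j+m}^{-1}u_iP$. If $j<i<m$, then $u_{j+m}^{-1}u_i\in\Sigma^{m-1}$ and Claim 1
applies. If $i=j$, then $u_{j+m}^{-1}u_j$ is a cyclic permutation of the word
$s_m\cdots s_1$. By Claim 2 it sends $P$ to $Q$, which is moved by $x$.

For $(iii)$, the conjugating elements cancel:
\[
q(e)=u_{2m-1}\,x^{e_{m-1}}\,s_{2m-1}\,x^{e_{m-2}}\cdots s_{m+1}\,x^{e_0}\,u_m^{-1}.
\]
This word has length at most $(2m-1)+4m+(m-1)+m\leq8m$.

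We turn to $(i)$. For $0\leq i,j<m$ we have $u_j^{-1}u_i\in\Sigma^{m-1}$, so $y_j$
fixes $P_i$ by Claim 1. Therefore, for every $f\in\{0,1\}^m$, the element
\[
g_f=y_0^{f_0}\cdots y_{m-1}^{f_{m-1}}
=y^{f_0}\,s_1^{-1}\,y^{f_1}\cdots s_{m-1}^{-1}\,y^{f_{m-1}}\,u_{m-1}^{-1}
\]
fixes all the $P_i$. It has length at most $4m+2(m-1)\leq6m$. Changing the single
coordinate $f_i$ multiplies $\chi_{P_i}(g_f)$ by $\chi_{P_i}(y_i)^{\pm1}$, and
$\chi_{P_i}(y_i)=\chi_P(y)\notin U$. So for each $i$, at least half of all $f$
satisfy $\chi_{P_i}(g_f)\notin U$. By averaging, some $g=g_f$ satisfies this for
at least $m/2$ values of $i$.
\end{proof}

The cancellation in products of conjugates along a path goes back to Milnor
\cite{Mil}. The points $P_j$ form an inverted orbit in the sense of Bartholdi and
Erschler \cite{BE}.

\subsection{Proof of Theorem \ref{core}}

Keep the notation of Lemma \ref{parallel}. Let $\lambda_i=\chi_{P_i}(g)$ and
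$I=\{i:\lambda_i\notin U\}$, so that $\#I\geq m/2$. On the line containing $P_i$
choose an affine coordinate that vanishes at $P_i$. (These lines need not be
distinct.) In this coordinate $g$ acts by $z\mapsto\lambda_iz$.

Let $D_i(e)\in K$ be the coordinate of $q(e)P_i$. By $(ii)$, the factors $x_j$
with $j<i$ fix $P_i$. Hence
\[
q(e)P_i=p\,x_i^{e_i}P_i,\qquad\text{where }
p=x_{m-1}^{e_{m-1}}\cdots x_{i+1}^{e_{i+1}}.
\]
It follows that
\begin{equation}\label{digit}
D_i(e)=A_i(e_{>i})+e_i\,\eta_i(e_{>i}),
\end{equation}
where $A_i(e_{>i})$ is the coordinate of $pP_i$, and $\eta_i(e_{>i})$ is
$\chi_{P_i}(p)$ times the coordinate of $x_iP_i$. Since $x_i$ moves $P_i$, the
function $\eta_i$ never vanishes.

Now let $e^{(0)},\dots,e^{(n-1)}$ be independent and uniform in $\{0,1\}^m$, and
consider the random element
\[
w=w_0w_1\cdots w_{n-1},\qquad w_t=q(e^{(t)})\,g\,q(e^{(t)})^{-1}.
\]
By $(i)$ and $(iii)$, $w\in\Sigma^{22mn}$. On the line containing $P_i$, the
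element $w_t$ has ratio $\lambda_i$ and fixes $q(e^{(t)})P_i$. So it acts by
$z\mapsto\lambda_iz+(1-\lambda_i)D_i(e^{(t)})$, and the coordinate of $wP_i$ is
\begin{equation}\label{output}
Z_i=(1-\lambda_i)\sum_{t<n}\lambda_i^t\,D_i(e^{(t)}).
\end{equation}

Let $E_i$ denote the collection of all the bits $e^{(t)}_j$ with $j>i$ and $t<n$.
By (\ref{digit}), the variables $Z_{i+1},\dots,Z_{m-1}$ are functions of $E_i$.
All the $Z_i$ are functions of $w$, so the chain rule gives
\[
\log\#\Sigma^{22mn}\geq H(w)
\geq\sum_{i<m}H(Z_i\mid Z_{i+1},\dots,Z_{m-1})
\geq\sum_{i\in I}H(Z_i\mid E_i).
\]

Fix $i\in I$, and note that $\lambda_i\neq1$. By (\ref{digit}) and
(\ref{output}), once $E_i$ is given, $Z_i$ is an injective affine function of
\[
\sum_{t<n}\lambda_i^t\,\eta_i\big(e^{(t)}_{>i}\big)\,e_i^{(t)}.
\]
The bits $e_i^{(t)}$ are independent of $E_i$. The coefficients
$\eta_i(e^{(t)}_{>i})$, for $t<n$, are determined by $E_i$, and they are
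independent, identically distributed and non zero. Lemma \ref{coeff} therefore
yields $H(Z_i\mid E_i)\geq\frac12H_n(\lambda_i)$. Dividing by $n$ and letting
$n\to\infty$, we obtain
\[
22m\,S_\Gamma(\Sigma)\geq\frac12\sum_{i\in I}h(\lambda_i)
\geq\frac m4\,\min_{i\in I}h(\lambda_i).
\]
The factor $m$ cancels, and the theorem follows. \qed

\section{Actions of metabelian groups on the affine line}

Theorem \ref{core} will be applied to the actions supplied by the next
proposition. It is due to Breuillard \cite[Sections 3.2 and 4.2]{B}; we include a
short version of the proof.

\begin{proposition}\label{meta}
Let $N$ be a finitely generated metabelian group which is not polycyclic (resp.\
not virtually nilpotent). Then $N$ acts on some field $K$ by affine maps, in such
a way that some element acts by a non trivial translation, and some element has a
ratio which is not an algebraic unit (resp.\ not a root of unity).
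\end{proposition}

\begin{proof}
The group $A=N'$ is a finitely generated module over the Noetherian commutative
ring $\Lambda=\mathbb Z[N/A]$. So it has a finite filtration whose factors are of
the form $\Lambda/\mathfrak p$, with $\mathfrak p$ a prime ideal in the support
of $A$. For each of these primes, let $K_{\mathfrak p}$ be the fraction field of
$\Lambda/\mathfrak p$ and let $\chi_{\mathfrak p}:N\to K_{\mathfrak p}^\times$ be
the natural character.

If all the $\chi_{\mathfrak p}$ take their values in the algebraic units, then
each $\Lambda/\mathfrak p$ is a finitely generated abelian group, and $N$ is
polycyclic. If they all take their values in the roots of unity, then the
intersection of their kernels has finite index and acts trivially on each factor
of the filtration, so it is nilpotent. We may therefore choose
$\chi=\chi_{\mathfrak p}$ and $g_0\in N$ such that $\chi(g_0)$ is not an
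algebraic unit (resp.\ not a root of unity). Let $K=K_{\mathfrak p}$.

By Nakayama's lemma $A\otimes_\Lambda K\neq0$, so there is a non zero
$\Lambda$-linear map $\psi:A\to K$. Put $b(g)=\psi(g_0gg_0^{-1}g^{-1})$. Then
$b(gg')=b(g)+\chi(g)b(g')$, so $z\mapsto\chi(g)z+b(g)$ is an action of $N$. An
element $a\in A$ acts by the translation $b(a)=(\chi(g_0)-1)\psi(a)$, which is
non zero for some $a$.
\end{proof}

Since it contains a non trivial translation, such an action has no global fixed
point.

\section{Proof of Theorems \ref{main} and \ref{poly}}

We use the following consequence of Osin's work \cite{Os2}, in the form recorded
in \cite[Proposition 6.2]{B}. If a finitely generated group $\Gamma$ has a normal
subgroup which is not finitely generated and has $k$-step nilpotent quotient,
then $d_\Gamma^+\leq3^{2k+1}$. Only $k=1$ is needed here.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Gamma/\Gamma'''$ is not polycyclic. Passing to this quotient, we
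may assume that $\Gamma'$ is metabelian. If $\Gamma'$ is not finitely generated,
then $S_\Gamma\geq(\log2)/27$ by the result just quoted.

Otherwise $\Gamma'$ is a finitely generated metabelian group, and it is not
polycyclic because $\Gamma$ is not. Take the action of $\Gamma'$ given by
Proposition \ref{meta}, and apply Theorem \ref{core} with $U$ the group of
algebraic units of $K$. By (\ref{free}) we get
$S_\Gamma(\Sigma)\geq(\log2)/88$ for every $\Sigma$.

Finally, suppose that $\Gamma''$ is nilpotent and that $\Gamma/\Gamma'''$ is
polycyclic. Then $\Gamma''$ is a nilpotent group with finitely generated
abelianization, hence finitely generated \cite[5.2.17]{Rob}, and $\Gamma$ is
polycyclic. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We first check that $\Gamma'/\Gamma'''$ is not virtually nilpotent. If it were,
its Fitting subgroup would be a nilpotent subgroup of finite index containing
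$\Gamma''/\Gamma'''$. By Hall's criterion \cite[5.2.10]{Rob}, the preimage of
this subgroup in $\Gamma'$ would be nilpotent, contrary to our hypothesis.

Take the action of $\Gamma'/\Gamma'''$ given by Proposition \ref{meta}, and apply
Theorem \ref{core} with $U$ the group of roots of unity of $K$. We obtain
$\lambda\in\chi(\Gamma')$, not a root of unity, with
$S_\Gamma(\Sigma)\geq h(\lambda)/88$.

The translations in the image of $\Gamma'$ form a non zero subgroup $T$ of $K$
with $\lambda T=T$. It is finitely generated, of torsion-free rank at most $d$.
If $K$ had positive characteristic, $T$ would be finite and $\lambda$ would be a
root of unity. So $K$ has characteristic zero, and $\lambda$ is an algebraic unit
of degree at most $d$. The first inequality now follows from Theorem
\ref{BVthm}.

For the second, note that $d\geq3$, since polycyclic groups of Hirsch length at
most $2$ are virtually abelian. Dobrowolski's theorem \cite{Dob} gives an
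absolute $c_1>0$ such that $\log M(\lambda)\geq c_1(\log\log d/\log d)^3$ for all
non zero algebraic integers $\lambda$ of degree at most $d$ other than roots of
unity. It remains to decrease $c$ if necessary.
\end{proof}

\section{A counter-example, and the Lehmer conjecture}

The groups of Theorem \ref{ct} are obtained by placing generators far apart in a
wreath product, as in the embedding theorem of B. H. and H. Neumann \cite{NN}.

\begin{proof}[Proof of Theorem \ref{ct}]
Let $B$ be the group generated by the maps $\alpha:z\mapsto2z$ and
$\beta:z\mapsto z+1$ of $\mathbb Q$. It is metabelian and not polycyclic. Put
$v=3\cdot R!$, so that $v>2R$. In the wreath product
$B\wr(\mathbb Z/4v\mathbb Z)$, let $t$ be the standard generator of the cyclic
group, and let $a:\mathbb Z/4v\mathbb Z\to B$ be the function with
\[
a(0)=\alpha,\qquad a(v)=\alpha^{-1},\qquad a(2v)=\beta,\qquad a(3v)=\beta^{-1},
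\]
and $a=1$ elsewhere. The group $G_R=\langle a,t\rangle$ has derived length at
most $3$. It is not polycyclic, because evaluation at $0$ maps its subgroup
$\langle a,t^{2v}at^{-2v}\rangle$ onto $B$.

Let $\Sigma=\{1,a^{\pm1},t^{\pm1}\}$. The functions $a_j=t^jat^{-j}$ with
$|j|\leq R$ have disjoint supports, so they commute. Every $\gamma\in\Sigma^R$
has the form $ft^k$, where $|k|\leq R$ and $f=\prod_{|j|\leq R}a_j^{n_j}$. The
function $f$ takes the values $\alpha^{n_j},\alpha^{-n_j},\beta^{n_j},\beta^{-n_j}$
at the points $j,\,v+j,\,2v+j,\,3v+j$, and it is trivial elsewhere.

Suppose that $k\neq0$. Then $k$ divides $v$, and $\gamma^{4v/|k|}$ lies in the
base group. Its value at a point $i$ is the product of the values of $f$ on the
class of $i$ modulo $k$, taken in one of the two cyclic orders. Up to conjugacy
and reversal of the factors, this product is
\[
\alpha^{e}\alpha^{-e}\beta^{e}\beta^{-e}=1,\qquad\text{where }
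e=\sum_{j\equiv i\ (\mathrm{mod}\ k)}n_j.
\]
So $\gamma$ has finite order.

Consequently, given two elements of $\Sigma^R$, either one of them has finite
order, or both have $k=0$ and they commute. In neither case do they freely
generate a free semigroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lehmer's conjecture asserts that $\log M(\lambda)$ is bounded away from $0$ when
$\lambda$ is a non zero algebraic number other than a root of unity. If it holds,
the uniform bound follows from Theorems \ref{main} and \ref{poly}.

Conversely, assume the uniform bound. As $M(\lambda)\geq2$ for non units, it
suffices to consider an algebraic unit $\lambda$ which is not a root of unity.
Let $\Gamma(\lambda)$ be the group generated by $z\mapsto\lambda z$ and
$z\mapsto z+1$. It is metabelian and not virtually nilpotent, and
$S_{\Gamma(\lambda)}\leq\log M(\lambda)$ by \cite[Section 7]{B}.

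Let $W=\Gamma(\lambda)\wr(\mathbb Z/2\mathbb Z)$, a group of derived length at
most $3$. Its derived subgroup lies in the base group and contains all the pairs
$(g,g^{-1})$. So $W'$ maps onto $\Gamma(\lambda)$ and is not virtually nilpotent.
If $\Sigma$ generates $\Gamma(\lambda)$, then $\Sigma\times\{1\}$ and the
involution generate $W$, and the corresponding ball of radius $n$ has at most
$2(\#\Sigma^n)^2$ elements. Hence $S_W\leq2\log M(\lambda)$, and
$\log M(\lambda)$ is bounded away from $0$.
\end{proof}

\end{document}
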